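\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Short proofs for factors meeting sets of cycles\\ in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goedgebeur, Mattiolo, Mazzuoccolo, Renders, Toffanetti and Wolf proved that a $2$-connected $r$-regular graph has a $t$-factor meeting all members of a given set of edge-disjoint odd cycles if $\frac tr=\frac13$, and also if $\frac tr=\frac12$ and $t$ is even. Both proofs rest on the cubic case, a theorem of Kardoš, Máčajová and Zerafa. We give short proofs of both results at full strength, including the cubic case, and assume no theorem on matchings or factors. The cubic case is settled by contracting $3$-edge-cuts and by one switch along a trail of length three or five. For the ratio $\frac12$ we need only the existence of a perfect matching in a bridgeless cubic graph, and the argument applies to all cycles of length at least $3$, whether odd or even.
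\end{abstract}

\section{Introduction}

Throughout, graphs are finite and loopless, and multiple edges are allowed. A \emph{cycle} is a connected $2$-regular subgraph, and a \emph{$t$-factor} is a spanning $t$-regular subgraph. We identify a factor with its edge set, and say that it \emph{meets} a cycle if the two have an edge in common. This note is concerned with the following question.

\begin{quote}
\emph{Given edge-disjoint cycles in an $r$-regular graph, when does a single $t$-factor meet all of them?}
\end{quote}

The question comes from the Berge-Fulkerson Conjecture~\cite{Ful}, according to which the edges of any bridgeless cubic graph can be covered exactly twice by six perfect matchings. Mazzuoccolo~\cite{Maz} conjectured a weaker statement: one can always make such a graph bipartite by deleting two perfect matchings. Kardoš, Máčajová and Zerafa confirmed this by means of the following result.

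\begin{theo}[Kardoš, Máčajová, Zerafa~\cite{KMZ}]\label{thm:cubic}
If $\cO$ is a set of edge-disjoint odd cycles in a bridgeless cubic graph $G$, then every edge $e$ of $G$ lies in a perfect matching that meets all cycles of $\cO$.
\end{theo}

Goedgebeur, Mattiolo, Mazzuoccolo, Renders, Toffanetti and Wolf~\cite{GMMRTW} took up the question for higher degrees. They showed that a general positive answer requires $2$-connectivity and $\frac tr\geq\frac13$. Their main results are the next two theorems.

\begin{theo}[{\cite[Theorem~1.7]{GMMRTW}}]\label{thm:third}
For $t\geq1$, consider a $2$-connected $3t$-regular graph $G$ and a set $\cO$ of edge-disjoint odd cycles in $G$. Every edge $e$ of $G$ lies in a $t$-factor $F$ such that $F\cap E(O)$ is a non-empty matching for each $O\in\cO$.
\end{theo}

\begin{theo}[{\cite[Theorem~1.8]{GMMRTW}}]\label{thm:half}
For even $t\geq2$, consider a $2$-connected $2t$-regular graph $G$ and a set $\cO$ of edge-disjoint odd cycles in $G$. There is a $t$-factor $F$ such that both $F$ and $E(G)\setminus F$ meet all cycles of $\cO$.
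\end{theo}

In~\cite{GMMRTW}, both theorems are deduced from Theorem~\ref{thm:cubic} by expanding vertices into specially constructed trees. Most of the difficulty therefore lies in~\cite{KMZ}. Here we prove all three theorems from first principles.

Section~\ref{sec:cubic} treats the cubic case. The strategy is that of~\cite{KMZ}: remove small edge-cuts from a smallest counterexample, and then modify the graph near $e$ by an operation that goes back to Voorhoeve~\cite{Voo}. The proof in~\cite{KMZ} handles $2$-edge-cuts and $3$-edge-cuts separately, applies one or two such operations while keeping track of the shortened cycles, and needs a further case analysis to show that no bridge arises. We recast these operations as a single switch that keeps the vertex set and deletes at most three edges. The absence of bridges then amounts to the inequality $5-3>1$. No cycle has to be followed through the switch, and $2$-edge-cuts need no attention.

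In Section~\ref{sec:third} we obtain Theorem~\ref{thm:third} by replacing one vertex at a time with a claw. This is the step that generates the trees of~\cite{GMMRTW}, but applying it directly to the graph makes the lemmas about those trees unnecessary.

In Section~\ref{sec:half} we prove Theorem~\ref{thm:half}. The idea of pairing edges according to an orientation with even indegrees is taken from~\cite{GMMRTW}. We find the orientation differently, from an even subgraph of a vertex-cycle incidence graph. This uses only the case $\cO=\emptyset$ of Theorem~\ref{thm:cubic} and works for all cycles of length at least $3$, a conclusion that was obtained in~\cite[Theorem~6.6]{GMMRTW} for $3$-connected graphs. Section~\ref{sec:end} contains some final remarks.

\section{The basic case: \texorpdfstring{$r=3$, $t=1$}{r=3, t=1}}\label{sec:cubic}

For $X\subseteq V(G)$, let $\partial_G(X)$ be the set of edges between $X$ and $V(G)\setminus X$. The graph $G$ is \emph{bridgeless} if no such set has size one; it need not be connected. A $3$-edge-cut $\partial_G(X)$ is \emph{non-trivial} if each side has at least three vertices. Recall that in a cubic graph $|\partial_G(X)|\equiv|X|\pmod 2$, and edge-disjoint cycles are vertex-disjoint.

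\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Suppose that the theorem fails, and let $n$ be the least order of a counterexample $(G,\cO,e)$. A bridgeless cubic graph on at most four vertices is $3$-edge-colorable, and each color class meets every odd cycle. Hence $n\geq6$.

\begin{claim}\label{cl:cut}
Every counterexample of order $n$ has no non-trivial $3$-edge-cut, no triangle and no parallel edges.
\end{claim}

Suppose that $\partial_G(X)$ is a non-trivial $3$-edge-cut. Contracting one side or the other to a single vertex gives two smaller bridgeless cubic graphs $G_1$ and $G_2$, whose edges we regard as edges of $G$. We may assume that $e\in E(G_1)$.

Each $O\in\cO$ yields an odd cycle $O^*$ of $G_1$ or of $G_2$ with $E(O^*)\subseteq E(O)$. This is clear if $O$ avoids the cut. Otherwise $O$ uses exactly two edges of the cut and contracts to a cycle in each $G_i$. The two lengths add up to $|E(O)|+2$, so one of them is odd.

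By minimality, $G_1$ has a perfect matching $M_1$ that contains $e$ and meets the cycles $O^*$ in $G_1$. It has exactly one edge $f$ in the cut. Likewise, $G_2$ has a perfect matching $M_2$ that contains $f$ and meets the cycles $O^*$ in $G_2$. Then $M_1\cup M_2$ is a perfect matching of $G$ that contains $e$ and meets all cycles of $\cO$, a contradiction.

Finally, a triangle or a pair of parallel edges lies within a set $X$ of three vertices spanning at least three edges. Then $|\partial_G(X)|$ is odd and at most $3$, hence equal to $3$, and this cut is non-trivial as $n\geq6$. This proves Claim~\ref{cl:cut}.

\medskip
Now fix a counterexample $(G,\cO,e)$ of order $n$.

\begin{claim}\label{cl:trail}
There is a trail $W=v_0v_1\dots v_k$ with $k\in\{3,5\}$ such that
\begin{itemize}
\item[$(i)$] $v_0$ is an end of $e$, $v_k\neq v_0$, and $e$ is not an edge of $W$;
\item[$(ii)$] every cycle of $\cO$ that shares an edge with $W$ passes through $v_{k-1}$ and avoids the edge $v_{k-1}v_k$.
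\end{itemize}
\end{claim}

Let $N$ be the set of vertices that are not ends of $e$ but are adjacent to one. Choose $v_1\in N$, on a cycle of $\cO$ if possible, and let $v_0$ be an end of $e$ adjacent to $v_1$. Choose a neighbor $v_2\neq v_0$ of $v_1$; if $v_1$ lies on a cycle of $\cO$, let $v_1v_2$ be an edge of that cycle. Since $G$ is simple and triangle-free, $v_2$ is not an end of $e$, and $v_0v_1v_2v_3$ is a path satisfying $(i)$ for any neighbor $v_3\neq v_1$ of $v_2$.

\smallskip
\noindent\underline{Case 1: $v_2$ is incident with an edge $v_2v_3\neq v_1v_2$ that lies in no cycle of $\cO$.}\\
Take $W=v_0v_1v_2v_3$. A cycle of $\cO$ sharing an edge with $W$ contains $v_1$, and hence contains $v_2$ by the choice of $v_2$. So $(ii)$ holds.

\smallskip
\noindent\underline{Case 2: both edges at $v_2$ other than $v_1v_2$ lie in a cycle $O\in\cO$.}\\
Then $v_1v_2$ lies in no cycle of $\cO$. By the choice of $v_2$ and $v_1$, no vertex of $N$ lies on a cycle of $\cO$, and consequently no end of $e$ does. Let $v_2v_3v_4$ be a path in $O$, and let $v_4v_5$ be the edge at $v_4$ outside $O$. As $v_0,v_1\notin V(O)$, the walk $v_0\dots v_4$ is a path, and $W=v_0\dots v_5$ is a trail. As $v_4$ is neither in $N$ nor an end of $e$, the vertex $v_5$ is not an end of $e$, so $(i)$ holds. Every edge of $W$ has an end in $\{v_1\}\cup V(O)$, so $O$ is the only cycle of $\cO$ sharing an edge with $W$, and $(ii)$ holds. This proves Claim~\ref{cl:trail}.

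\medskip
We now switch along $W$. Delete the edges $v_0v_1,v_2v_3,\dots,v_{k-1}v_k$, add a parallel copy of each remaining edge of $W$, and add a new edge $v_kv_0$. The resulting graph $G'$ is cubic, and by $(i)$ it is loopless and contains $e$.

Moreover, $G'$ is bridgeless. Indeed, if $|\partial_{G'}(X)|=1$, then both sides of this cut have odd size and neither is a single vertex. Thus $|\partial_G(X)|\geq5$ by parity and Claim~\ref{cl:cut}. But at most three edges were deleted, so $|\partial_{G'}(X)|\geq2$, a contradiction.

Let $\cO'$ consist of the cycles of $\cO$ that share no edge with $W$; these are cycles of $G'$. The graph $G'$ has order $n$ and has parallel edges between $v_1$ and $v_2$, so $(G',\cO',e)$ is not a counterexample, by Claim~\ref{cl:cut}. Take a perfect matching of $G'$ that contains $e$ and meets all cycles of $\cO'$. It avoids the new edge $v_kv_0$, because $e$ covers $v_0$. Replacing parallel copies by their originals, we obtain a perfect matching $M$ of $G$ that contains $e$, meets all cycles of $\cO'$, and avoids $v_{k-1}v_k$. By $(ii)$, a cycle of $\cO\setminus\cO'$ contains the other two edges at $v_{k-1}$, and one of them belongs to $M$. So $M$ meets all cycles of $\cO$, a contradiction.
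\end{proof}

\section{The first ratio: \texorpdfstring{$\frac tr=\frac13$}{t/r=1/3}}\label{sec:third}

The induction is easier without the assumption of regularity. We write $d(v)$ for the degree of a vertex $v$, and $d_F(v)$ for the number of edges of $F$ at $v$. Theorem~\ref{thm:third} is the case of the following statement in which all degrees equal $3t$.

\begin{theo}\label{thm:div3}
Consider a $2$-connected graph $G$ whose degrees are all divisible by $3$, a set $\cO$ of edge-disjoint odd cycles in $G$, and an edge $e$. There is a set $F\subseteq E(G)$ containing $e$ such that $d_F(v)=d(v)/3$ for each vertex $v$, and $F\cap E(O)$ is a non-empty matching for each $O\in\cO$.
\end{theo}

\begin{proof}
We use induction on $\sum_v(d(v)-3)$. A $2$-connected cubic graph is bridgeless, so by Theorem~\ref{thm:cubic} we may assume that some vertex $v$ has degree $d\geq6$.

Partition the edges at $v$ into pairs and at most one single edge, in such a way that the two edges of any cycle of $\cO$ through $v$ form a pair. Replace $v$ by a claw $K_{1,3}$ with center $w$ and leaves $u_1,u_2,u_3$. Attach one pair to $u_1$, a second pair to $u_2$, and the other $d-4$ edges to $u_3$. In the resulting graph $G'$, the vertices $w,u_1,u_2$ have degree $3$ and $u_3$ has degree $d-3$, so the sum has decreased by $3$. Since no pair was separated, each $O\in\cO$ is a cycle of $G'$ with the same edges in the same cyclic order.

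The graph $G'$ is $2$-connected. Deleting a vertex $x$ outside the claw leaves a connected graph, because contracting the claw in $G'-x$ gives $G-x$. So does deleting a vertex of the claw, because $G-v$ is connected and each $u_i$ has a neighbor in it.

Let $F'$ be the set given by the induction hypothesis for $G'$, and put $F=F'\cap E(G)$. Since $d_{F'}(w)=1$, exactly one edge of the claw lies in $F'$. Hence
\[
d_F(v)=d_{F'}(u_1)+d_{F'}(u_2)+d_{F'}(u_3)-1=1+1+\frac{d-3}{3}-1=\frac d3 .
\]
All other requirements carry over from $F'$ to $F$.
\end{proof}

\section{The second ratio: \texorpdfstring{$\frac tr=\frac12$, $t$ even}{t/r=1/2, t even}}\label{sec:half}

We begin with a lemma that is essentially due to Fleischner~\cite{Fle}, and include its short proof.

\begin{lem}\label{lem:even}
Every bridgeless graph $H$ of minimum degree at least $2$ has a set $Z$ of edges such that $d_Z(v)$ is even for every vertex $v$, and positive whenever $d(v)\geq3$.
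\end{lem}

\begin{proof}
We make $H$ cubic, one vertex at a time. If $d(v)=2$, replace $v$ by a $2$-cycle and attach one old edge to each of its vertices. If $d(v)\geq4$, choose a cycle through $v$ and replace $v$ by a path on $d(v)-2$ vertices. Attach the old edges so that all new vertices have degree $3$ and the two edges of the chosen cycle go to opposite ends of the path. In either case the new edges lie on a cycle, and contracting them restores the previous graph, so no bridge arises.

By Theorem~\ref{thm:cubic} with $\cO=\emptyset$, the final graph has a perfect matching, whose complement is a $2$-factor $R$. Put $Z=R\cap E(H)$. Then $d_Z(v)$ counts the edges of $R$ that leave the subgraph corresponding to $v$, so it is even. If $d(v)\geq3$, this subgraph is a path or a single vertex. It cannot contain a whole cycle of $R$, so $d_Z(v)>0$.
\end{proof}

As an odd cycle has length at least $3$, the next result contains Theorem~\ref{thm:half}.

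\begin{theo}\label{thm:all}
For even $t\geq2$, consider a $2$-connected $2t$-regular graph $G$ and a set $\cO$ of edge-disjoint cycles of length at least $3$ in $G$. Then $E(G)$ can be partitioned into two $t$-factors, each of which meets all cycles of $\cO$.
\end{theo}

\begin{proof}
Since all degrees are even, $\cO$ extends to a decomposition $\cQ$ of $G$ into cycles. Let $H$ be the bipartite graph on $V(G)\cup\cQ$ in which $v$ is adjacent to $C$ when $v\in V(C)$. In $H$, each $v\in V(G)$ has degree $t\geq2$, and the degree of each $C\in\cQ$ is its length.

To see that $H$ is bridgeless, take an edge $vC$ and a second cycle $C'\in\cQ$ through $v$. The graph $G-v$ has a path, possibly trivial, from a vertex of $C$ to a vertex of $C'$. The ends of each edge of this path have a common neighbor in $H$, so $H-v$ has a walk from $C$ to $C'$. Hence $vC$ lies on a cycle of $H$.

Let $Z\subseteq E(H)$ be given by Lemma~\ref{lem:even}, and say that $C$ \emph{turns} at $v$ if $vC\in Z$. Each $C\in\cQ$ turns at an even number of vertices. We can therefore orient its edges so that these vertices are exactly its sources and sinks. At a vertex $v$, an even number of the $t$ cycles turn, so an even number do not. A cycle that turns at $v$ contributes $0$ or $2$ to the indegree of $v$, and one that does not contributes $1$. Thus all indegrees are even, and so are all outdegrees.

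At each vertex, partition the incoming edges into pairs and the outgoing edges into pairs, so that the two edges of any cycle turning there form a pair. Every edge lies in one pair at its head and in one pair at its tail. The pairs thus form two perfect matchings on the ground set $E(G)$, and the union of two matchings is bipartite. So we can color $E(G)$ with two colors in such a way that each pair receives both. Each color class is then a $t$-factor. Finally, each $O\in\cO$ has degree at least $3$ in $H$. Hence it turns at some vertex and contains edges of both colors.
\end{proof}

By Petersen's theorem~\cite{Pet} that a regular graph of even degree decomposes into $2$-factors, we may move $2$-factors from one color class to the other. As in~\cite{GMMRTW}, this gives factors of larger degree.

\begin{cor}\label{cor:larger}
Under the hypotheses of Theorem~\ref{thm:all}, for each even $l$ with $t\leq l\leq2t$ some $l$-factor of $G$ meets all cycles of $\cO$.
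\end{cor}

\section{Concluding remarks and open problems}\label{sec:end}

The bound on the length in Theorem~\ref{thm:all} cannot be dropped. In the triangular prism, double the three edges between the two triangles, and let $\cO$ consist of the resulting $2$-cycles. A $2$-factor with exactly one edge in each of them would induce a perfect matching of a triangle.

Problem~7.2 of~\cite{GMMRTW} asks, among other things, whether $\frac tr\geq\frac12$ suffices to meet edge-disjoint cycles of length at least $3$ in a $2$-connected $r$-regular graph that has a $t$-factor. Corollary~\ref{cor:larger} shows that it does when $r$ is divisible by $4$ and $t$ is even. The corresponding problem for odd cycles is not resolved here; the smallest case left open in~\cite{GMMRTW} is $r=5$, $t=2$.

\begin{prob}[{\cite[Problem~7.1]{GMMRTW}}]
Suppose that $\frac13\leq\frac tr\leq1$ and that $G$ is a $2$-connected $r$-regular graph with a $t$-factor. Can every set of edge-disjoint odd cycles in $G$ be met by a single $t$-factor?
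\end{prob}

\end{document}
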